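\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\disc}{\operatorname{disc}}

\title{Counting small Galois groups of large iterates via integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\phi_c(x)=x^2+c$. Hindes proved that $c=3$ is the only integer for which the Galois group of $\phi_c^2$ is maximal while that of $\phi_c^5$ is not. We replace the fifth iterate by an arbitrary one, and bound the number of exceptional integers by a polynomial in its degree. At the $n$th stage there are $O(n8^n)$ exceptions in all. Only $O(2^n)$ of them are positive, and only $O(2^n(n+\log\log X))$ lie in $[-X,X]$. Similar bounds hold for every integer basepoint. The results are unconditional and effective.
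\end{abstract}
\maketitle

\section{Introduction}
Let $\phi_c(x)=x^2+c$ with $c\in\ZZ$, and write $\phi_c^n$ for its $n$th iterate. Given a basepoint $b\in\ZZ$, let $G_n(\phi_c,b)$ be the Galois group of $\phi_c^n(x)-b$ over $\QQ$. When this polynomial is separable, the iterated preimages of $b$ up to level $n$ form a binary rooted tree $T_{2,n}$, on which the group acts faithfully. We call $G_n(\phi_c,b)$ \emph{maximal} if the polynomial is separable and the group is all of $\Aut(T_{2,n})$. The basepoint is omitted from the notation when $b=0$.

Maximality is expected to be rigid: if it fails, it should fail early. The exceptions to this principle form the increasing sequence of sets
\[\E_n(b):=\big\{c\in\ZZ\;:\;G_2(\phi_c,b)\text{ is maximal and }G_n(\phi_c,b)\text{ is not}\big\}.\]
Hindes studied the first few by finding the rational points on several curves of genus up to $7$.

\begin{thm}[{\cite[Theorems 1.3 and 1.6]{Hindes}}]\label{thm:Hindes}
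We have $\E_5=\{3\}$ and $\E_4(1)=\{-1,2\}$.
\end{thm}

His Conjecture 1.5 amounts to the assertion that $\E_n=\{3\}$ for all $n\geq3$. Congruence arguments of Stoll and Li, recently simplified and extended to rational parameters by Stoll, confirm this for half of the integers.

\begin{thm}[\cite{Stoll92,Li20,Li21,Stoll26}]
No set $\E_n$ contains a positive $c\equiv1,2\pmod 4$ or a negative $c\equiv0,3\pmod4$.
\end{thm}

Some thin families in the other classes are treated in \cite{Li21,Stoll26}. Siegel's theorem shows that each $\E_n$ is finite, but the curves involved have genus of order $2^n$, and we know of no estimate for $\#\E_n$ in the literature when $n\geq6$. Our main result extends Theorem \ref{thm:Hindes} to every stage of iteration, with a number of exceptions that is polynomial in $\deg\phi_c^n=2^n$.

\begin{thm}\label{thm:main}
Let $n\geq4$ and $X\geq3$. The following hold, with absolute and effectively computable implied constants:
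\begin{enumerate}
\item[\textup{(1)}] $\#\E_n\ll n\,8^n$.
\item[\textup{(2)}] $\E_n$ contains $O(2^n)$ positive integers, and none of them exceeds $24^{2^{n+2}}$.
\item[\textup{(3)}] $\#\big(\E_n\cap[-X,X]\big)\ll 2^n(n+\log\log X)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The closest general result is due to Yu, Yuan and Zhou \cite{YYZ}: a curve of genus $g\geq2$ and Mordell--Weil rank $r$ has at most $10^{13}g^8(1+3\log g/g)^r$ rational points. Even with the rank estimate $r\ll n2^n$ proved below, this gives only $2^{O(n^2)}$ for the curves in Section \ref{sec:neg}.
\end{rmk}

By Theorem \ref{thm:crit} below, $G_2(\phi_c)$ fails to be maximal exactly when $-c$ or $-c-1$ is a square. Hence (3) gives a form of Hilbert's irreducibility theorem with a main term, uniformly in $n$.

\begin{cor}
For $n\geq4$ and $X\geq3$,
\[\#\{c\in\ZZ:\ |c|\leq X,\ G_n(\phi_c)\text{ is not maximal}\}=2\sqrt X+O\big(2^n(n+\log\log X)\big).\]
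In particular, for all but $O(X/\log X)$ integers $|c|\leq X$, every iterate of $\phi_c$ of degree at most $X/(\log X)^2$ has maximal Galois group.
\end{cor}

The second half of Theorem \ref{thm:Hindes} extends in the same way, and to any basepoint.

\begin{thm}\label{thm:base}
Let $b\in\ZZ$, $n\geq3$ and $X\geq3$. The following hold, with effectively computable implied constants depending only on $b$:
\begin{enumerate}
\item[\textup{(1)}] $\#\E_n(b)\ll n\,16^n$.
\item[\textup{(2)}] $\E_n(b)$ contains $O(4^n/n)$ positive integers.
\item[\textup{(3)}] $\#\big(\E_n(b)\cap[-X,X]\big)\ll 4^n(n+\log\log X)$.
\end{enumerate}
\end{thm}

The proofs use no machine computation. In Section \ref{sec:Galois} we pass to curves $y^2=f(x)$, as in \cite{Hindes}, and use the dynamics to show that $f$ has bounded roots and small discriminant. Positive $c$ lead to even degree, where we show that a bound of Runge's type holds for the \emph{product} of the solutions (Section \ref{sec:pos}). Negative $c$ may lead to odd degree, where we show that no coefficient can dominate a linear relation among integral points of comparable height (Section \ref{sec:neg}). We do not prove Hindes's conjecture, and Section \ref{sec:other} describes what remains.

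\section{Relating Galois Groups and Integral Points}\label{sec:Galois}
Fix $b\in\ZZ$ and put $R=|b|+2$. We use the parameter $t=-c$, and define
\[A_1(t)=t+b,\qquad A_m(t)=\phi_{-t}^m(0)-b\quad(m\geq2).\]
Thus $A_m\in\ZZ[t]$ is monic of degree $2^{m-1}$. The following criterion is \cite[Theorem 2.4]{Hindes} applied to $(x+b)^2+c-b$; for $b=0$ it is due to Stoll \cite{Stoll92}. Zero counts as a square.

\begin{thm}\label{thm:crit}
The group $G_n(\phi_c,b)$ is maximal if and only if $\prod_{m\in S}A_m(-c)$ is a non-square for every nonempty $S\subseteq\{1,\dots,n\}$.
\end{thm}

We first locate the roots of the $A_m$.

\begin{lem}\label{lem:roots}
The polynomials $A_m$ have the following properties:
\begin{enumerate}
\item[\textup{(1)}] $A_m$ is squarefree, and its complex roots satisfy $|\theta|<R$.
\item[\textup{(2)}] If $A_m(\theta)=0$, then $1+|A_i(\theta)|$ is at most $2R$ for $i\leq m$, and at most $(2R)^{2^{i-m}}$ for $i>m$.
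\item[\textup{(3)}] For $n\geq3$, at least $\max\{3,2^{n-2}\}$ roots of $A_n$ are not roots of $A_1\cdots A_{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $A_m'\equiv1\pmod 2$, the discriminant of $A_m$ is odd; this is Gleason's argument. Let $A_m(\theta)=0$ and $z_i=\phi_{-\theta}^i(0)$, so that $z_1=-\theta$ and $z_m=b$. If $|z_i|\geq\max\{R,|\theta|\}$, then $|z_{i+1}|\geq|z_i|^2-|z_i|\geq|z_i|$. As $|z_m|<R$, this cannot happen for $1\leq i\leq m$. Taking $i=1$ gives $|\theta|<R$, and then $|z_i|<R$ for all $i\leq m$. This proves (1). Statement (2) follows from
\[1+|A_i(\theta)|\leq|z_i|+R\qquad\text{and}\qquad|z_{i+1}|+R\leq(|z_i|+R)^2.\]

For $m<n$, a common root of $A_m$ and $A_n$ is a root of $\phi_{-t}^{n-m}(b)-b$, which has degree $2^{n-m-1}$. So $A_n$ shares at most $\sum_{m<n}\min\{2^{m-1},2^{n-m-1}\}$ roots with its predecessors. The sum is $4$ for $n=4$, and is less than $2^{\lfloor n/2\rfloor+1}\leq2^{n-2}$ for $n\geq5$.

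Let $n=3$. The root $-b$ of $A_1$ is a root of $A_3$ only if $b\in\{0,-1\}$, because $A_3(-b)=(b^2+b)^2$. The only possible common root of $A_2$ and $A_3$ is $b^2-b$. It equals $-b$ if $b=0$, and is not a root of $A_2$ if $b=-1$. Hence at most one of the four roots of $A_3$ is shared.
\end{proof}

A polynomial of degree $d$ with bounded roots can have a discriminant whose logarithm has order $d^2$. Ours are much smaller.

\begin{lem}\label{lem:disc}
If $f\in\ZZ[t]$ is a monic squarefree divisor of $A_1\cdots A_n$, then
\[\log|\disc f|\leq n\,2^{n+2}\log(2R).\]
\end{lem}
\begin{proof}
Let $d=\deg f<2^n$. For $0\leq k<d$, write $k=\sum_{i=1}^n\epsilon_i2^{i-1}$ with $\epsilon_i\in\{0,1\}$, and put $p_k=\prod_iA_i^{\epsilon_i}$. Since $p_k$ is monic of degree $k$, we have $\disc f=\det(p_k(\theta))^2$, where $\theta$ runs over the roots of $f$. Hadamard's inequality gives
\[|\disc f|\leq\prod_\theta\sum_k|p_k(\theta)|^2\leq\prod_\theta\prod_{i=1}^n\big(1+|A_i(\theta)|\big)^2.\]
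By Lemma \ref{lem:roots}(2), each of the $2^{m-1}$ roots of $A_m$ contributes at most $2(m+2^{n-m+1})\log(2R)$ to the logarithm of the right side. Finally, $\sum_{m\leq n}(m2^m+2^{n+1})\leq n2^{n+2}$.
\end{proof}

Say that $c$ \emph{first fails at stage $n$} if $G_{n-1}(\phi_c,b)$ is maximal and $G_n(\phi_c,b)$ is not.

\begin{prop}\label{prop:curves}
For $n\geq3$ there is a set $\F_n$ of monic squarefree divisors of $A_1\cdots A_n$ in $\ZZ[t]$, of degree at least $\max\{3,2^{n-2}\}$, such that:
\begin{enumerate}
\item[\textup{(1)}] If $|c|>R$ and $c$ first fails at stage $n$, then $f(-c)$ is a square for some $f\in\F_n$.
\item[\textup{(2)}] $\#\F_n\leq2^{n-1}$. If $b=0$, then $\#\F_n\leq n$ and at most one member of $\F_n$ has odd degree.
\end{enumerate}
\end{prop}
\begin{proof}
Let $c$ be as in (1). By Theorem \ref{thm:crit}, $\prod_{m\in S}A_m(-c)$ is a square for some $S$ with $\max S=n$. Write $\prod_{m\in S}A_m=f_Sh_S^2$ with $f_S,h_S\in\ZZ[t]$ monic and $f_S$ squarefree. By Lemma \ref{lem:roots}, $f_S$ has the required degree and $h_S(-c)\neq0$, so $f_S(-c)$ is a square. For $b\neq0$, take $\F_n$ to consist of all the $f_S$ with $\max S=n$.

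For $b=0$ we have $A_n=\prod_{m\mid n}B_m$, where $B_m\in\ZZ[t]$ is the monic squarefree polynomial whose roots are the $\theta$ for which $0$ has exact period $m$ under $\phi_{-\theta}$. The roots of $B_n$ are those counted in Lemma \ref{lem:roots}(3). The nonzero integers $B_m(-c)$ are pairwise coprime \cite[Lemma 1.1]{Stoll92}. The relation above shows that $\prod_{m\in S'}B_m(-c)$ is a square for some $S'$ with $\max S'=n$, so $|B_m(-c)|$ is a square for each $m\in S'$. Thus either $B_n(-c)$ is a square, or there is an $m<n$ such that $B_m(-c)$ and $B_n(-c)$ are both negatives of squares. In the second case both polynomials have odd degree, since $|c|>R$. So we let $\F_n$ consist of $B_n$ and those products $B_mB_n$, $m<n$, which have even degree.
\end{proof}

\section{Dynamical Galois Groups: $\phi_c(x)=x^2+c$ \textup{and} $c>0$}\label{sec:pos}
We start with positive parameters, which require no information about Jacobians.

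\begin{proof}[Proof of Theorems \ref{thm:main}(2) and \ref{thm:base}(2)]
An element $c>R$ of $\E_n(b)$ first fails at some stage $3\leq k\leq n$, so $f(-c)$ is a square for some $f\in\F_k$. Members of $\F_k$ of odd degree are negative at $-c$, so $\deg f$ is even. By Lemma \ref{lem:Runge} below, each such $f$ accounts for $O_b(2^k/k)$ values of $c$. Summing over $f$ and $k$ gives $O_b(4^n/n)$ in general, and $O(2^n)$ when $b=0$. In the latter case $R=2$, and the lemma also gives $c\leq\max\{24^{40},24^{4\cdot2^n}\}$, which equals $24^{2^{n+2}}$ for $n\geq4$.
\end{proof}

Runge's method \cite{Runge} bounds each solution of $y^2=f(x)$ exponentially in $\deg f$. To obtain such a bound for the product of the solutions, we combine it with Hankel determinants, in the manner of P\'olya's rationality criterion \cite{Polya}.

\begin{lem}\label{lem:Runge}
Let $R\geq2$, and let $f\in\ZZ[x]$ be a monic non-square polynomial of even degree $d$ with all its roots in $|z|\leq R$. Let $x_1,\dots,x_m$ be distinct integers such that $|x_i|\geq(12R)^{40}$ and $f(x_i)$ is a square. Then
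\[|x_1x_2\cdots x_m|\leq(12R)^{4d}.\]
In particular, $f(x)$ is a square for only $O_R(d/\log d)$ integers $x$.
\end{lem}
\begin{proof}
Assume that $m\geq1$. Put $d=2s$, $\Pi=\prod|x_i|$ and $W(z)=\prod(z-x_i)$. Let
\[Y(z)=z^s\big(1+u_1z^{-1}+u_2z^{-2}+\cdots\big)\]
be the holomorphic square root of $f$ on $|z|>R$. Then $Y(x_i)\in\ZZ$. Moreover $4^ju_j\in\ZZ$, because $\sqrt{1+4w}\in\ZZ[[w]]$. For $k\geq0$ define
\[\mu_k=\frac1{2\pi \sqrt{-1}}\oint_{|z|=2R}\frac{z^kY(z)}{W(z)}\,dz.\]
On the contour $|Y|\leq(3R)^s$ and $|W|\geq\Pi/2^m$, so
\begin{equation}\label{eq:small}
|\mu_k|\leq(2R)^{k+1}(3R)^s\,2^m/\Pi.
\end{equation}
Let $\nu_k$ be the coefficient of $z^{-k-1}$ in the expansion of $Y/W$ at infinity. Then $4^{k+s}\nu_k\in\ZZ$, and the residue theorem gives
\begin{equation}\label{eq:res}
\mu_k=\nu_k-\sum_{i=1}^m\frac{Y(x_i)}{W'(x_i)}\,x_i^k.
\end{equation}
It follows that the series $Z=\sum_{k\geq0}\mu_kz^{-k-1}$ satisfies $WZ-Y\in\QQ[z]$.

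Put $M=4m$. We claim that the matrix $(\mu_{j+k})$, with $0\leq j<M$ and $0\leq k<M+s+m$, has rank $M$. A linear relation among its rows gives $p,q\in\QQ[z]$, with $q\neq0$ and $\deg q<M$, such that $qZ-p=O(z^{-M-s-m-1})$. Multiplying by $W$, we find $T\in\QQ[z]$ with $qY-T=O(z^{-M-s-1})$. Then $qY+T=O(z^{M+s-1})$, so the polynomial $q^2f-T^2$ is $O(z^{-2})$ and must vanish. This is impossible, since $f$ is not a square.

Choose a nonsingular $M\times M$ submatrix, with determinant $D$. All its indices satisfy $j+k<N:=9m+s$. By \eqref{eq:res}, after multiplication by $4^{N+s}$ the submatrix takes the form
\[E_0-\sum_{i=1}^mW'(x_i)^{-1}E_i,\]
where the $E_i$ are integer matrices and $E_1,\dots,E_m$ have rank at most one. The integer polynomial $\det(E_0-\sum w_iE_i)$ has degree at most one in each $w_i$. Therefore
\[4^{(N+s)M}\,D\,\prod_{i=1}^mW'(x_i)\]
is a nonzero integer. Since $|x_i-x_j|\leq|x_ix_j|$, we have $\prod|W'(x_i)|\leq\Pi^{2m}=\Pi^{M/2}$. Estimating $D$ by \eqref{eq:small} and taking $M$th roots, we get
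\[1\leq4^{N+s}\cdot M(2R)^N(3R)^s\,2^m\,\Pi^{-1}\cdot\Pi^{1/2}.\]
As $M2^m\leq8^m$, this yields $\Pi^{1/2}\leq(12R)^{10m+d}$. By hypothesis $(12R)^{10m}\leq\Pi^{1/4}$, and so $\Pi\leq(12R)^{4d}$. The last assertion follows because $\Pi\geq\lfloor m/2\rfloor!$.
\end{proof}

\section{Dynamical Galois Groups: $\phi_c(x)=x^2+c$ \textup{and} $c<0$}\label{sec:neg}
It remains to treat curves of odd degree. In this section $f\in\ZZ[x]$ is monic and squarefree, of odd degree $d\geq3$, with all its roots in $|z|\leq R$, where $R\geq2$. Let $C$ be the smooth projective model of $y^2=f(x)$, let $\infty$ be its point at infinity, let $J$ be its Jacobian, and let $r$ be the rank of $J(\QQ)$. Put
\[\Delta=|\disc f|,\qquad X_0=(2R)^{64},\qquad\Lambda=\frac{d}{8\sqrt{4r+2}}.\]
A \emph{solution} is an integer $x\geq X_0$ with $f(x)=y^2$ for some $y\in\ZZ$. It is \emph{ordinary} if $\gcd(y,f'(x))\leq x^{d/4}$.

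\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:base}, parts (1) and (3)]
Implied constants in this proof may depend on $b$. Let $f\in\F_k$ have odd degree $d$, so that $2^{k-2}\leq d<2^k$. Lemma \ref{lem:disc} gives $\log\Delta\ll k2^k$. By Lemmas \ref{lem:rank} and \ref{lem:Baker} below,
\begin{equation}\label{eq:bounds}
r\ll k2^k,\qquad\text{and}\qquad\log\log x\ll k4^k\ \text{ for every solution }x.
\end{equation}
We claim that $f(x)$ is a square for $O(2^k(k+\log\log X))$ integers $|x|\leq X$. Since $f(x)<0$ for $x<-R$, the integers $x<X_0$ contribute $O(1)$. For bounded $k$ the claim now follows from \eqref{eq:bounds}.

For large $k$, \eqref{eq:bounds} gives $\Lambda\geq2^{k/3}$. Hence $[X_0,X]$ is covered by $O(1+k^{-1}\log\log X)$ intervals $[U,U^\Lambda]$ with $U\geq X_0$. By Lemma \ref{lem:window}, each contains at most $2r$ ordinary solutions. By Lemma \ref{lem:gcd}, fewer than $d/8$ solutions are not ordinary. This proves the claim. Together with \eqref{eq:bounds}, it shows that $f(x)$ is a square for $O(k8^k)$ integers in all.

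By Lemma \ref{lem:Runge}, a member of $\F_k$ of even degree takes square values at $O(2^k/k)$ integers. Both theorems follow from Proposition \ref{prop:curves} on summing over $\F_k$ and over $3\leq k\leq n$.
\end{proof}

We now prove the five lemmas on which this argument rests. The first plays the role of Mumford's gap principle \cite{Mumford}, by which points of comparable height on a curve of large genus are nearly orthogonal in the Mordell--Weil lattice; see \cite{YYZ} for an explicit version for large points. We work directly with the function that defines a relation. This avoids canonical heights, and gives a statement valid above the threshold $X_0$, which does not depend on the genus.

\begin{lem}\label{lem:relation}
Let $P_j=(x_j,y_j)$, $1\leq j\leq m$, be integral points of $C$ with distinct $x_j\in[X_0,X]$, and put $\delta_j=\gcd(y_j,f'(x_j))$. If $a_j\in\ZZ$ and $\sum a_j[P_j-\infty]=0$ in $J(\QQ)$, then for every $i$,
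\[|a_i|\log\frac{|y_i|}{\delta_i}\leq\Big(\sum_j|a_j|\Big)\log X.\]
\end{lem}
\begin{proof}
Write $\bar P_j=(x_j,-y_j)$, and note that $y_j\neq0$. Replacing some $P_j$ by $\bar P_j$, we may assume that all $a_j\geq0$. We may also assume that $a:=a_i\geq1$. Put $N=\sum a_j$.

A function in $\QQ(C)$ with divisor $\sum a_jP_j-N\infty$ is regular on the affine curve. After scaling, it has the form $F=u(x)+v(x)y$, where $u,v\in\ZZ[x]$ and no prime divides all coefficients of both. Taking norms,
\[u^2-v^2f=\kappa\prod_j(x-x_j)^{a_j},\qquad\kappa\in\ZZ.\]
Since $f$ is monic of odd degree, the leading terms of $u^2$ and $v^2f$ cannot cancel, either over $\QQ$ or modulo a prime. Hence $\deg u\leq N/2$ and $\kappa=\pm1$. Also $F(P_i)=0$, so $2u(x_i)=F(\bar P_i)\neq0$. In particular $v\neq0$, and $N\geq d$.

We first bound $|u(x_i)|$ from below. The function $G=F\cdot(y+y_i)^a/(x-x_i)^a$ is regular on the affine curve, so it lies in $\QQ[x]+\QQ[x]y$. As $(x-x_i)^a$ is monic, $G$ in fact lies in $\ZZ[x]+\ZZ[x]y$. Evaluating the identity
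\[(y-y_i)^a\,G=F\cdot\Big(\frac{f(x)-f(x_i)}{x-x_i}\Big)^a\]
at $\bar P_i$, we see that $(2y_i)^a$ divides $2u(x_i)f'(x_i)^a$. Thus $(y_i/\delta_i)^a$ divides $u(x_i)$, and
\begin{equation}\label{eq:lower}
|u(x_i)|\geq(|y_i|/\delta_i)^a.
\end{equation}

For the upper bound, let $X\leq\rho\leq2X$. Because $d$ is odd, continuing $y$ once around the circle $|x|=\rho$ changes its sign. So the continuous function $|u+vy|-|u-vy|$ vanishes at some point $z$ of this circle. At that point
\[|u(z)|\leq|u(z)^2-v(z)^2f(z)|^{1/2}\leq(3X)^{N/2}.\]
Let $k=\lfloor N/2\rfloor\geq1$, and choose such points $z_0,\dots,z_k$ with $|z_l|=X(1+l/k)$. Then $|z_l-z_{l'}|\geq X|l-l'|/k$ and $|x_i-z_l|\leq3X$. Lagrange interpolation gives
\[|u(x_i)|\leq(3X)^{N/2}\sum_{l=0}^k\frac{(3k)^k}{l!\,(k-l)!}=(3X)^{N/2}\,\frac{(6k)^k}{k!}\leq(18eX)^{N/2}\leq X^N.\]
Comparison with \eqref{eq:lower} proves the lemma.
\end{proof}

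\begin{lem}\label{lem:window}
For $U\geq X_0$, the interval $[U,U^\Lambda]$ contains at most $2r$ ordinary solutions.
\end{lem}
\begin{proof}
Suppose that it contains $m=2r+1$ of them, with corresponding points $P_j=(x_j,y_j)$. We have $|y_j|\geq(x_j/2)^{d/2}\geq x_j^{3d/8}$, so $|y_j|/\delta_j\geq U^{d/8}$.

The kernel of the map $\QQ^m\to J(\QQ)\otimes\QQ$ given by the classes $[P_j-\infty]$ has dimension greater than $m/2$. The orthogonal projection onto this kernel is a rational matrix of trace greater than $m/2$, so some diagonal entry, say the $i$th, exceeds $1/2$. The $i$th column $(a_j)$ lies in the kernel and satisfies $\sum a_j^2=a_i>1/2$. By Cauchy--Schwarz,
\[\sum_j|a_j|\leq\sqrt{ma_i}<\sqrt{2m}\,a_i.\]
A positive multiple of $(a_j)$ is an integral relation in $J(\QQ)$. Lemma \ref{lem:relation}, with $X=U^\Lambda$, now gives $d/8<\sqrt{2m}\,\Lambda=d/8$, a contradiction.
\end{proof}

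\begin{lem}\label{lem:gcd}
Fewer than $d/8$ solutions fail to be ordinary.
\end{lem}
\begin{proof}
Suppose that $x_1,\dots,x_m$ are distinct solutions with $\delta_i>x_i^{d/4}$, where $m=\lceil d/8\rceil$. Evaluation at the $x_i$ defines a homomorphism
\[\ZZ[x]/(f,f')\longrightarrow\prod_{i=1}^m\ZZ/\delta_i\ZZ.\]
The source has order $\Delta$. The cokernel has order at most the Vandermonde determinant $\prod_{i<j}|x_i-x_j|\leq\prod x_i^{m-1}$. Since $m-1<d/8$, we obtain
\[\Delta\geq\prod_i\delta_ix_i^{1-m}>X_0^{md/8}\geq X_0^{d^2/64}=(2R)^{d^2}.\]
This is absurd, because any two roots of $f$ are within $2R$ of each other.
\end{proof}

The next lemma is the usual $2$-descent bound, with the dependence on $d$ made explicit.

\begin{lem}\label{lem:rank}
We have $r\leq2\log_2\Delta+2d$.
\end{lem}
\begin{proof}
Choose one root $\theta$ of each irreducible factor of $f$, and put $K_\theta=\QQ(\theta)$, $d_\theta=[K_\theta:\QQ]$ and $\Delta_\theta=|N_{K_\theta/\QQ}f'(\theta)|$. Then $\sum d_\theta=d$ and $\prod\Delta_\theta=\Delta$. By \cite{Schaefer}, evaluating the functions $x-\theta$ on rational divisors of degree zero that avoid the Weierstrass points gives an injection
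\[J(\QQ)/2J(\QQ)\longrightarrow\prod_\theta K_\theta^*/(K_\theta^*)^2.\]

Let $\mathfrak p\nmid f'(\theta)$ be a prime of $K_\theta$. Consider a point $(x,y)$ with $y\neq0$ over a finite extension of the completion at $\mathfrak p$, with normalized valuation $w$. If $w(x-\theta)<0$, then $2w(y)=d\,w(x-\theta)$. If $w(x-\theta)>0$, then $f(x)/(x-\theta)$ is a unit, so $2w(y)=w(x-\theta)$. In every case $w(x-\theta)$ is even. Taking norms, we see that the $\theta$-component of the image has even valuation at $\mathfrak p$.

At most $\log_2\Delta_\theta$ primes divide $f'(\theta)$, and the units modulo squares have dimension at most $d_\theta$. So this component lies in a space of dimension at most $\log_2\Delta_\theta+d_\theta+\log_2h_\theta$, where $h_\theta$ is the class number. The discriminant of $K_\theta$ divides $\Delta_\theta$, so each ideal class contains an ideal of norm at most $\Delta_\theta^{1/2}$. Hence $h_\theta\leq\Delta_\theta\,\zeta_{K_\theta}(2)\leq2^{d_\theta}\Delta_\theta$. Now sum over $\theta$.
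\end{proof}

Finally, we bound the largest solution by Baker's method. We use the following known estimates, in which $h$ is the absolute logarithmic height, $K$ is a number field of degree at most $D$ with $D\geq2$, and the implied constants are absolute.
\begin{enumerate}
\item[(a)] Put $Q=D^{O(D)}|\disc K|$. There are fundamental units $\varepsilon_1,\dots,\varepsilon_t$ of $K$ with $\prod\max\{1,h(\varepsilon_i)\}\leq Q$, such that every nonzero $\alpha\in\mathcal O_K$ can be written as $\alpha=\beta\prod\varepsilon_i^{k_i}$ with
\[h(\beta)\leq\log|N_{K/\QQ}\,\alpha|+Q,\qquad|k_i|\leq Q\,\big(h(\alpha)+h(\beta)\big).\]
This combines \cite[Lemma 1]{BG} with \cite[Lemmas 3.5, 3.8 and 3.9]{BEG}.
\item[(b)] (Matveev; see \cite[Proposition 3.10]{BEG}.) Let $K\subset\mathbb C$, let $\alpha_1,\dots,\alpha_N\in K^*$, and let $k_i\in\ZZ$ satisfy $|k_i|\leq B$, where $B\geq3$. If $\xi=\prod\alpha_i^{k_i}\neq1$, then
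\[-\log|\xi-1|\leq D^{O(N)}\prod_i\max\{1,h(\alpha_i)\}\cdot\log B.\]
\end{enumerate}
As in \cite{BMSST}, we use the units of two subfields, each involving only two roots of $f$.

\begin{lem}\label{lem:Baker}
Every solution $x$ satisfies $\log\log x\ll L:=d^2\log(dR)+d\log\Delta$, with an absolute effective constant.
\end{lem}
\begin{proof}
Take distinct roots $\theta_1,\theta_2,\theta_3$ of $f$, and let $\omega_i$ be the square root of $x-\theta_i$ with positive real part. For $j=2,3$, the field $K_j=\QQ(\omega_1,\omega_j)$ has degree at most $4d^2$, and has degree at most $4d$ over each of $\QQ(\theta_1)$ and $\QQ(\theta_j)$.

Build $K_j$ by adjoining $\theta_1,\theta_j,\omega_1,\omega_j$ in turn. When $\theta_i$ is adjoined, the relative different divides $f'(\theta_i)$. When $\omega_i$ is adjoined it divides $2f'(\theta_i)$, because $x-\theta_i$ has even valuation at the primes not dividing $f'(\theta_i)$, as in the previous proof. Hence
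\[|\disc K_j|\leq4^{4d^2}\Delta^{16d}\leq e^{O(L)}.\]
The algebraic integer $\omega_1+\omega_j$ divides $\theta_j-\theta_1$, so its norm has absolute value at most $(2R)^{4d^2}$. Its height is at most $\log x$. Apply (a) to $\omega_1+\omega_j$ in $K_j$, for $j=2,3$. We find that
\[\xi:=\frac{\omega_1+\omega_2}{\omega_1+\omega_3}=\prod_{i=1}^N\alpha_i^{k_i},\]
where $N\leq8d^2$, the $\alpha_i$ lie in a field of degree at most $8d^3$, and
\[\prod_i\max\{1,h(\alpha_i)\}\leq e^{O(L)},\qquad|k_i|\leq e^{O(L)}\log x.\]
On the other hand $\operatorname{Re}\omega_i\geq\sqrt{x/2}$, and so
\[0<|\xi-1|=\frac{|\theta_3-\theta_2|}{|\omega_2+\omega_3|\,|\omega_1+\omega_3|}\leq\frac Rx\leq x^{-1/2}.\]
Now (b) gives $\log x\leq e^{O(L)}\log\log x$, which implies the lemma.
\end{proof}

\section{Other remarks on rigidity}\label{sec:other}
Theorem \ref{thm:main} falls short of the conjectured equality $\E_n=\{3\}$. It does not identify $\E_6$, and it says nothing about a fixed $c$ as $n\to\infty$. Moreover, our bounds are nearly linear in the degree only for positive $c$, or when $\log\log|c|$ is bounded by a power of $n$. The extra factor $4^n$ in Theorem \ref{thm:main}(1) comes entirely from Lemma \ref{lem:Baker}.

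In even degree, no better count follows from the size of the roots alone. Let $d$ be even, let $1\leq m<d/2$ satisfy $(m+2)!\leq2^d$, and consider the non-square polynomial
\[f(x)=x^d+(x-1)(x-2)\cdots(x-m).\]
For $|x|\geq2$ the second term has absolute value at most $|x|^m(m+2)!/2^{m+1}<|x|^d$, so all roots of $f$ lie in $|x|<2$. Yet $f(1),\dots,f(m)$ are squares, and $m$ can be taken of order $d/\log d$. Thus the count in Lemma \ref{lem:Runge} has the correct order of magnitude, and going below $2^n/n$ will require further properties of the critical orbit.

\end{document}
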